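\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M_f(X)}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[Distributional chaos in saturated sets and recurrence]{Distributional chaos in saturated sets and in all levels of recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For systems with specification, Chen and Tian found uncountable DC1-scrambled sets in saturated sets satisfying a distal pair hypothesis, and in two of the five levels of recurrence. We determine exactly which saturated sets are DC1: the set $G_K$ contains an uncountable DC1-scrambled set if and only if two measures of $K$, possibly equal, have a joining whose support misses the diagonal. This needs only asymptotic average shadowing. The condition cannot be dropped: under specification with a fixed point, the generic points of a typical invariant measure contain no DC1 pair. We also show that all five levels of recurrence, including the minimal points, contain DC1-scrambled Cantor sets. For this it suffices that a subsystem of some iterate factors onto a full shift. In particular, shadowing and positive entropy imply DC1, which answers a question of Li, Li and Tu.
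\end{abstract}

\keywords{Distributional chaos, Saturated set, Joining, Recurrence, Specification, Shadowing}
\subjclass[2020]{37B05; 37B20; 37B65; 37C45}
\maketitle

\section{Introduction}

In what follows, a dynamical system $(X,f)$ is a continuous self-map of a compact metric space $(X,d)$ with more than one point. We scale $d$ so that $\operatorname{diam}X\le1$. We write $\N=\{0,1,\dots\}$, $\N^+=\N\setminus\{0\}$, and $\M$ for the space of invariant probability measures.

Chen and Tian \cite{CT} studied distributional chaos of type 1 (DC1) in sets defined by ergodic averages or by recurrence. Their results rest on a sufficient condition for a saturated set to be DC1. Theorem \ref{thm-sat} below replaces it by a necessary and sufficient condition. Theorem \ref{thm-rec} settles, by a different method, the three levels of recurrence that they left open.

\subsection{Multifractal Analysis}
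Distributional chaos goes back to Schweizer and Sm\'{\i}tal \cite{SS}. Two points $x,y$ form a \emph{DC1 pair} if
\begin{align}
&\limsup_{n\to\infty}\tfrac1n|\{0\le i<n: d(f^ix,f^iy)<t\}|=1\quad\text{for every }t>0,\label{close}\\
&\liminf_{n\to\infty}\tfrac1n|\{0\le i<n: d(f^ix,f^iy)<t_0\}|=0\quad\text{for some }t_0>0.\label{far}
\end{align}
A set is \emph{DC1-scrambled} if any two distinct points of it form a DC1 pair. Positive entropy gives the weaker chaos DC2 \cite{Do}, but it does not give DC1 \cite{Pi}.

For a continuous $\varphi:X\to\mathbb R$ put $A_n\varphi=\frac1n\sum_{i<n}\varphi\circ f^i$. The \emph{irregular set} $I_\varphi$ consists of the points where $A_n\varphi$ diverges, and the \emph{level set} $R_\varphi(a)$ of those where it tends to $a$. Let $L_\varphi=\{\int\varphi\,d\mu:\mu\in\M\}$. Under specification, $R_\varphi(a)$ contains an uncountable DC1-scrambled set for $a\in\Int L_\varphi$, and so does $I_\varphi$ if it is nonempty \cite{CT}. The following notion lets us treat the whole interval $L_\varphi$.

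\begin{Def}
A \emph{joining} of $\mu,\nu\in\M$ is an $f\times f$-invariant probability measure with marginals $\mu$ and $\nu$. It is \emph{separated} if its support is disjoint from the diagonal of $X\times X$. We denote by $\D$ the set of $\mu\in\M$ that have a separated joining with themselves. This set is convex.
\end{Def}

Specification implies almost specification, which implies asymptotic average shadowing; see Section \ref{sec-spec}.

\begin{maintheorem}\label{thm-level}
Suppose that $(X,f)$ has the asymptotic average shadowing property, $\varphi$ is continuous and $a\in L_\varphi$. If $\int\varphi\,d\mu=a$ for some $\mu\in\D$, then $R_\varphi(a)$ contains an uncountable DC1-scrambled set. Otherwise it contains no DC1 pair. Under almost specification, the first case holds for every $a\in\Int L_\varphi$.
\end{maintheorem}

\subsection{DC1 in recurrence}
Let $N_f(x,U)=\{n\ge1:f^nx\in U\}$. A point $x$ belongs to $AP$, $W$, $QW$, $BR$ or $Rec$ if, for every neighborhood $U$ of $x$, the set $N_f(x,U)$ respectively is syndetic, has positive lower density, has positive upper density, has positive upper Banach density, or is infinite. Thus $AP$ is the set of minimal points, and $Rec$ is the disjoint union of the five \emph{levels of recurrence}
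\[
AP,\qquad W\setminus AP,\qquad QW\setminus W,\qquad BR\setminus QW,\qquad Rec\setminus BR .
\]
We write $Trans$ for the set of points whose $\omega$-limit set is $X$.

Chen and Tian asked whether every level contains an uncountable DC1-scrambled set \cite[Section 1.2]{CT}. Under specification they proved this for $QW\setminus W$ and $BR\setminus QW$. For $W\setminus AP$ they needed a further hypothesis, and for $AP$ they obtained only DC2. Jiang and Tian \cite{JT} later treated $Rec\setminus BR$ for full shifts and for systems such as expansive ones with shadowing.

\begin{Def}
A \emph{semi-horseshoe} of $(X,f)$ consists of $N\ge1$, a closed set $Z\subseteq X$ with $f^NZ\subseteq Z$, and a continuous surjection $\pi:Z\to\mathsf A^\N$ with $\pi\circ f^N=\sigma\circ\pi$. Here $\sigma$ is the shift and $2\le|\mathsf A|<\infty$.
\end{Def}

\begin{maintheorem}\label{thm-rec}
Suppose that $(X,f)$ has a semi-horseshoe. Then each of the five levels of recurrence contains a DC1-scrambled Cantor set, with one constant $t_0$ for all of its pairs.
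\end{maintheorem}

Nothing is assumed about the fibers of $\pi$. Oprocha and Wilczy\'nski \cite{OW} lifted DC1 through semiconjugacies under restrictions on the fibers, and in general an extension of a DC1 system need not have any DC1 pair \cite{DH}. Minimal subshifts with distributional chaos go back to Liao and Fan \cite{LF}.

Call $(X,f)$ \emph{nontrivial} if some invariant measure is not a point mass. This is necessary for a DC1 pair to exist, and it is automatic under specification.

\begin{maincorollary}\label{cor-rec}
The conclusion of Theorem \ref{thm-rec} holds if $(X,f)$ has specification, or is nontrivial and has almost specification, or has shadowing and positive topological entropy.
\end{maincorollary}

Indeed, all these systems have semi-horseshoes (Lemma \ref{lem-horse}). Li, Li and Tu \cite{LLT} asked whether transitivity, shadowing and positive entropy imply DC1. Kawaguchi proved DC1 under limit shadowing \cite{K1} and in dimension zero \cite{K2}. Corollary \ref{cor-rec} answers the question in general, and transitivity is not needed.

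\subsection{Combination of Multifractal Analysis and Recurrence}

\begin{maintheorem}\label{thm-comb}
Suppose that $(X,f)$ has almost specification, $\varphi$ is continuous and $\Int L_\varphi\ne\emptyset$.
\begin{enumerate}
\item The intersection of $I_\varphi$ with each of the five levels contains a DC1-scrambled Cantor set.
\item Assume also that some invariant measure has full support, as is the case under specification. Let $\mathcal L$ be $W\setminus AP$, $QW\setminus W$ or $BR\setminus QW$, and let $a\in\Int L_\varphi$. Then $\mathcal L\cap Trans\cap I_\varphi$ and $\mathcal L\cap Trans\cap R_\varphi(a)$ contain uncountable DC1-scrambled sets.
\end{enumerate}
\end{maintheorem}

In the setting of (2), the other two levels contain no transitive point.

\subsection{DC1 in Saturated Sets}
Let $\E_n(x)=\frac1n\sum_{i<n}\delta_{f^ix}$, and let $V_f(x)$ be the set of limit points of this sequence. The \emph{saturated set} of a nonempty compact connected $K\subseteq\M$ is $G_K=\{x:V_f(x)=K\}$. We put $G_\mu=G_{\{\mu\}}$. A pair $x,y$ is \emph{distal} if $\inf_nd(f^nx,f^ny)>0$.

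The main theorem of \cite[Section 1.5]{CT} assumes specification, and that $K$ contains a convex combination of measures $\mu_1,\mu_2$ for which $G_{\mu_1}$ and $G_{\mu_2}$ contain distal pairs. It gives an uncountable DC1-scrambled set in $G_K\cap U\cap Trans$ for each nonempty open $U$. The later versions in \cite{HT,CHLT} also use distal pairs. Without them, Hou, Tian and Zhao \cite{HTZ} obtained two weakenings of DC1 for generic points of ergodic measures. Yu \cite{Yu} obtained DC1, under non-uniform specification, in the larger sets $\{x:V_f(x)\supseteq K\}$.

\begin{maintheorem}\label{thm-sat}
Suppose that $(X,f)$ has the asymptotic average shadowing property, and let $K\subseteq\M$ be nonempty, compact and connected. The following are equivalent.
\begin{enumerate}
\item $G_K$ contains a DC1 pair.
\item Some $\mu,\nu\in K$, possibly equal, have a separated joining.
\item $G_K$ contains an uncountable DC1-scrambled set.
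\end{enumerate}
If $(X,f)$ has almost specification and an invariant measure with full support, then the set in \textup{(3)} can be taken in $G_K\cap U\cap Trans$, for any nonempty open set $U$.
\end{maintheorem}

The hypothesis of Chen and Tian implies $K\cap\D\ne\emptyset$, by Lemma \ref{lem-nec} and the convexity of $\D$. So Theorem \ref{thm-sat} contains their theorem. One might hope that under specification no condition on $K$ is needed. This is false exactly when there is a fixed point.

\begin{maintheorem}\label{thm-fix}
Suppose that $(X,f)$ has almost specification and an invariant measure with full support.
\begin{enumerate}
\item If $f$ has no fixed point, then $\D=\M$, and every saturated set contains an uncountable DC1-scrambled set.
\item If $f$ has a fixed point, then $\D$ is dense and of first category in $\M$. There is a residual set of measures $\mu$, all ergodic and of full support, such that $G_\mu$ contains no DC1 pair and no distal pair.
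\end{enumerate}
\end{maintheorem}

Under specification, part (1) is essentially a remark in \cite[Section 6.1]{CT}. The hypothesis used there for $W\setminus AP$ is that $G_\mu$ has a distal pair for every $\mu$ of full support. By part (2), it fails whenever $f$ has a fixed point.

\section{Preliminaries}

\subsection{Specification Properties}\label{sec-spec}
The system has \emph{specification} if for each $\varepsilon>0$ there is $K_\varepsilon$ such that any finitely many orbit segments, placed on time intervals at least $K_\varepsilon$ apart, are $\varepsilon$-traced by one orbit. No periodicity is required. It has \emph{shadowing} if for each $\varepsilon>0$ there is $\delta>0$ such that every sequence with $d(fx_i,x_{i+1})<\delta$ for all $i$ is $\varepsilon$-traced by an orbit.

Say that $z$ \emph{follows $x$ for $n$ steps with accuracy $\varepsilon$} if $d(f^iz,f^ix)\le\varepsilon$ for all but at most $\varepsilon n$ of the times $0\le i<n$. The mean distance between the two segments is then at most $2\varepsilon$.

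\begin{Def}
The system has \emph{almost specification} if there is a function $m:(0,\infty)\to\N^+$ with the following property. Given finitely many $x_j\in X$, $\varepsilon_j>0$ and $n_j\ge m(\varepsilon_j)$, there is $z$ such that, for every $j$, the point $f^{n_1+\dots+n_{j-1}}z$ follows $x_j$ for $n_j$ steps with accuracy $\varepsilon_j$.

It has the \emph{asymptotic average shadowing property} if for every sequence with $\frac1n\sum_{i<n}d(fx_i,x_{i+1})\to0$ there is $z$ with $\frac1n\sum_{i<n}d(f^iz,x_i)\to0$.
\end{Def}

The first definition restates that of \cite{Th} without a mistake function. By compactness it applies to infinitely many segments as well. We use the following known facts. Specification implies almost specification \cite{PS2} and the existence of an invariant measure with full support \cite{DGS}. Almost specification implies asymptotic average shadowing \cite{WOC}.

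\subsection{Semi-horseshoes}
The constructions in the next lemma are standard. We write $d_n(x,y)=\max_{i<n}d(f^ix,f^iy)$.

\begin{Lem}\label{lem-horse}
\textup{(a)} A nontrivial system with almost specification has a semi-horseshoe.

\textup{(b)} Suppose that $(X,f)$ has almost specification and $\Int L_\varphi\neq\emptyset$. Then there are a semi-horseshoe over $\{\pm1,\pm2\}$ and numbers $-\|\varphi\|\le u<v\le\|\varphi\|$ such that, for $z\in Z$, we have $A_N\varphi(z)\le u$ if $(\pi z)_0<0$ and $A_N\varphi(z)\ge v$ if $(\pi z)_0>0$.

\textup{(c)} A system with shadowing and positive entropy has a semi-horseshoe.
\end{Lem}

\begin{proof}
It suffices to find $N$ and disjoint closed sets $X_s$, $s\in\mathsf A$, with $\bigcap_jf^{-jN}X_{\omega_j}\neq\emptyset$ for all $\omega\in\mathsf A^\N$. We then take $Z=\bigcap_jf^{-jN}(\bigcup_sX_s)$ and let $\pi$ be the itinerary map.

(a) If $\mu\in\M$ is not a point mass, then $c=\iint d(x,y)\,d\mu\,d\mu>0$. Let $N=m(c/6)$. By invariance, some $x_0,x_1$ have mean distance at least $c$ over $N$ steps. Let $X_s$ consist of the points whose mean distance from $x_s$ over $N$ steps is at most $c/3$.

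(b) Let $L$ be the length of $L_\varphi$. Choose $\varepsilon$ with
\[
\sup\{|\varphi(x)-\varphi(y)|:d(x,y)\le\varepsilon\}+2\varepsilon\|\varphi\|\le L/12,
\]
and let $n=m(\varepsilon)$, $N=3n$. Since $A_n\varphi$ and $\varphi$ have the same integrals against invariant measures, there are $p,q$ with $A_n\varphi(q)-A_n\varphi(p)\ge L$. For $s=0,1,2,3$ put
\[
c_s=\tfrac13\big((3-s)A_n\varphi(p)+sA_n\varphi(q)\big),\qquad X_s=\{z:|A_N\varphi(z)-c_s|\le L/12\}.
\]
These sets are disjoint. A point that follows $3-s$ segments of $p$ and then $s$ segments of $q$, each of length $n$ and with accuracy $\varepsilon$, lies in $X_s$. Rename the symbols $-2,-1,1,2$, and take $u=c_1+L/12$, $v=c_2-L/12$.

(c) Let $\Lambda$ be the support of an ergodic measure of positive entropy. Choose $\varepsilon$ such that the $(n,3\varepsilon)$-separated subsets of $\Lambda$ have unbounded cardinality as $n\to\infty$, and let $\delta$ be given by shadowing. By the pigeonhole principle there are $n$ and $x_0,x_1\in\Lambda$ with $d_n(x_0,x_1)>3\varepsilon$, $d(x_0,x_1)<\delta/2$ and $d(f^nx_0,f^nx_1)<\delta/2$. As $f|_\Lambda$ is transitive, there are $w$ and $l\ge1$ with $d(w,f^nx_0)<\delta/2$ and $d(f^lw,x_0)<\delta/2$. Every concatenation of the two blocks $(x_s,\dots,f^{n-1}x_s,w,\dots,f^{l-1}w)$ is then a $\delta$-pseudo-orbit. Take $N=n+l$ and $X_s=\{z:d_n(z,x_s)\le\varepsilon\}$.
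\end{proof}

\subsection{Levels of Recurrence}
Part (a) below refines the classical way of lifting recurrent points by Zorn's lemma. A set $\Lambda$ is called $g$-invariant if $g\Lambda\subseteq\Lambda$.

\begin{Lem}\label{lem-class}
Let $\mathcal R$ be one of $AP,W,QW,BR,Rec$.

\textup{(a)} Let $\pi:(Z',g)\to(Y,\sigma)$ be a factor map such that no proper closed invariant subset of $Z'$ is mapped onto $Y$. If $z\in Z'$ and $y=\pi z$ has dense orbit in $Y$, then $z\in\mathcal R(g)$ if and only if $y\in\mathcal R(\sigma)$.

\textup{(b)} $\mathcal R(f^N)=\mathcal R(f)$ for all $N\ge1$.
\end{Lem}

\begin{proof}
Each of the five properties of a set of times passes from $E$ to $E'$ if all elements of $E$ lie within a bounded distance of $E'$. Each holds for $E$ if and only if it holds for $N\cdot E$. So $z\in\mathcal R(g)$ implies $y\in\mathcal R(\sigma)$, and $\mathcal R(f^N)\subseteq\mathcal R(f)$.

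We prove the converses together. In (b), let $z\in\mathcal R(f)$, put $g=f^N$, and let $Z'$ be the closure of the $g$-orbit of $z$. In both cases fix an open set $U\ni z$ and put
\[
\Lambda_M=\{z'\in Z':g^nz'\notin U\text{ for }0\le n\le M\},\qquad\Lambda=\bigcap_M\Lambda_M .
\]
The set $\Lambda$ is closed and $g$-invariant, and $z\notin\Lambda$.

(a) The set $\pi\Lambda$ is a proper closed invariant subset of $Y$, so it omits $y$. By compactness, $V=Y\setminus\pi\Lambda_M$ is a neighborhood of $y$ for some $M$. If $\sigma^jy\in V$, then $g^jz\notin\Lambda_M$. Hence $N_\sigma(y,V)$ lies within distance $M$ of $N_g(z,U)$.

(b) Suppose that $z\in f^i\Lambda$ for some $0\le i<N$. Then $Z'\subseteq f^i\Lambda\subseteq f^iZ'$. Iterating gives $Z'\subseteq f^{(N-1)i}Z'\subseteq f^{Ni}\Lambda\subseteq\Lambda$, which is false. So for some $M$ the set $V=X\setminus\bigcup_{i<N}f^i\Lambda_M$ is a neighborhood of $z$. If $f^{jN+i}z\in V$ with $0\le i<N$, then $g^jz\notin\Lambda_M$. Hence $N_f(z,V)$ lies within a bounded distance of $N\cdot N_g(z,U)$.
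\end{proof}

\section{Proof of Theorems \ref{thm-sat}, \ref{thm-fix} and \ref{thm-level}}

We move through $K$ along fine chains, as Sigmund did \cite{Si}, and alternate stretches of closeness and separation, as in \cite{OS,CT}. The separated stretches are taken from the support of a joining, so no distal generic points are needed.

\subsection{Ergodic Averages}
We give $X\times X$ the maximum metric. On measures, over either space, we use the distance $\rho(\mu,\nu)=\sup|\int\psi\,d\mu-\int\psi\,d\nu|$, where $\psi$ ranges over $1$-Lipschitz functions. It induces the weak$^*$ topology, is convex in each variable, and is at most $1$.

\begin{Lem}\label{lem-cycle}
Let $\lambda$ be an invariant measure of a continuous map $T$ of a compact metric space, let $n\ge1$ and $\varepsilon>0$. There are $y_1,\dots,y_q\in\supp\lambda$, not necessarily distinct, with $\rho\big(\frac1q\sum_i\E_n(y_i),\lambda\big)<\varepsilon$.
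\end{Lem}

\begin{proof}
The map $\kappa\mapsto\frac1n\sum_{i<n}T^i_*\kappa$ is continuous and fixes $\lambda$. Moreover $\lambda$ is a limit of measures $\frac1q\sum_i\delta_{y_i}$ with $y_i\in\supp\lambda$.
\end{proof}

We call the concatenation of these $q$ orbit segments of length $n$ an \emph{$(n,\varepsilon)$-cycle for $\lambda$}. All of its terms lie in $\supp\lambda$.

\begin{Lem}\label{lem-nec}
If $x,y$ satisfy \eqref{far}, in particular if they form a DC1 pair or a distal pair, then some $\mu\in V_f(x)$ and $\nu\in V_f(y)$ have a separated joining. Moreover $\frac12(\mu+\nu)\in\D$.
\end{Lem}

\begin{proof}
Let $\lambda$ be a limit of the empirical measures of $(x,y)$ along times realizing the lower limit in \eqref{far}. Its marginals lie in $V_f(x)$ and $V_f(y)$, and it vanishes on the open set $\{d<t_0\}$. The average of $\lambda$ and its image under the exchange of coordinates is a separated self-joining of $\frac12(\mu+\nu)$.
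\end{proof}

\subsection{Proof of Theorem \ref{thm-sat}}
Clearly (3) implies (1), and (1) implies (2) by Lemma \ref{lem-nec}. Assume (2). Let $\lambda$ be a joining of $\mu,\nu\in K$ with $d\ge t>0$ on $\supp\lambda$. We construct a point $z_\xi$ for each $\xi\in\{0,1\}^{\N^+}$.

\smallskip
\textbf{Step 1: a sequence of joinings.}
Fix $s:\N^+\to\N^+$ taking every value infinitely often. Since $K$ is compact and connected, for each $k\ge1$ there is a $1/k$-dense sequence $\mu=\beta_0,\beta_1,\dots,\beta_p=\mu$ in $K$ with steps smaller than $1/k$ and with $\beta_i=\nu$ for some $0<i<p$. \emph{Round $k$} is the following list. First come the diagonal self-joinings of $\beta_0,\dots,\beta_p$. Then come $\mu\times\beta_1,\dots,\mu\times\beta_{p-1}$, with $\lambda$ in place of $\mu\times\nu$.

List all rounds in order as $\lambda_1,\lambda_2,\dots$, and put $s_j=s(k)$ if the index $j$ belongs to round $k$. Number the coordinates of $X\times X$ by $0$ and $1$. Let $\alpha_j(\xi)\in K$ be the marginal of $\lambda_j$ on coordinate $\xi_{s_j}$. For every $\xi$ we have $\rho(\alpha_j(\xi),\alpha_{j+1}(\xi))\to0$, and the set of limit points of $(\alpha_j(\xi))_j$ is $K$.

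\smallskip
\textbf{Step 2: pseudo-orbits.}
Choose $n_j\ge j$ and an $(n_j,1/j)$-cycle for $\lambda_j$, of total length $L_j$. Let $O_j$ be an orbit segment in $X$ of length $\ell_j$; it is empty until Step 4. Put $T_0=0$ and $T_j=T_{j-1}+\ell_j+R_jL_j$, where $R_j$ is so large that
\[
R_jL_j\ge j\,(T_{j-1}+\ell_j+\ell_{j+1}+L_{j+1}).
\]
Define a sequence $(x_i^\xi)_{i\ge0}$ as follows. On $[T_{j-1},T_j)$, called stage $j$, it consists of $O_j$ followed by $R_j$ copies of coordinate $\xi_{s_j}$ of the cycle for $\lambda_j$. The choice of $R_j$ gives:
\begin{itemize}
\item[$(*)$] If $T_j\le n\le T_{j+1}$, then all but at most $n/j$ of the times in $[0,n)$ belong to cycles of stage $j$ or $j+1$ that lie entirely in $[0,n)$.
\end{itemize}
For such $n$ it follows that
\[
\rho\Big(\frac1n\sum_{i<n}\delta_{x_i^\xi},\,\alpha_j(\xi)\Big)\le\frac2j+\rho(\alpha_j(\xi),\alpha_{j+1}(\xi)).
\]
So the set of limit points of the empirical measures of $(x_i^\xi)$ is $K$. By $(*)$ and $n_j\ge j$, the times with $x^\xi_{i+1}\ne fx_i^\xi$ have density zero. Hence there is $z_\xi$ with
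\begin{equation}\label{trace}
\frac1n\sum_{i<n}d(f^iz_\xi,x_i^\xi)\longrightarrow0,
\end{equation}
and then $z_\xi\in G_K$.

\smallskip
\textbf{Step 3: scrambling.}
Let $\xi\neq\eta$. For infinitely many $j$ the joining $\lambda_j$ is diagonal, and then $x_i^\xi=x_i^\eta$ on the cycles of stage $j$. For infinitely many $j$ we have $\lambda_j=\lambda$ and $\xi_{s_j}\ne\eta_{s_j}$, and then $d(x_i^\xi,x_i^\eta)\ge t$ on those cycles. The cycles of stage $j$ fill at least a proportion $1-1/j$ of $[0,T_j)$. By \eqref{trace}, the times where the tracing error exceeds a given positive number have density zero. Thus $z_\xi,z_\eta$ satisfy \eqref{close}, and \eqref{far} with $t_0=t/2$. This proves (3).

\smallskip
\textbf{Step 4: transitive points in $U$.}
Assume almost specification, and let $\kappa\in\M$ have full support. Choose balls $B_j=B(p_j,r_j)$ such that every nonempty open set contains $B(p_j,2r_j)$ for infinitely many $j$. Put $\varepsilon_j=\min\{r_j,\kappa(B_j)/2\}$ and $\ell_j=m(\varepsilon_j)$. By invariance of $\kappa$, some orbit segment $O_j$ of length $\ell_j$ has more than $\varepsilon_j\ell_j$ terms in $B_j$.

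Carry out Step 2 with these $O_j$ and with $n_j\ge\max\{j,m(1/j)\}$. Let $z_\xi$ follow each $O_j$ with accuracy $\varepsilon_j$, and each other segment of stage $j$ with accuracy $1/j$. Then \eqref{trace} holds by $(*)$. The orbit of $z_\xi$ visits $B(p_j,2r_j)$ during stage $j$, so $z_\xi\in Trans$. Consequently there is $i$ such that $f^iz_\xi\in U$ for uncountably many $\xi$. The map $f^i$ preserves $G_K$, $Trans$ and DC1 pairs, so these points $f^iz_\xi$ form the required set. \qed

\subsection{Proof of Theorems \ref{thm-fix} and \ref{thm-level}}
If $\supp\mu$ contains no fixed point, then the image of $\mu$ under $x\mapsto(x,fx)$ is a separated self-joining, so $\mu\in\D$. With Theorem \ref{thm-sat}, this proves Theorem \ref{thm-fix}(1). The approximation in the next proof is that of Pfister and Sullivan \cite{PS1}.

\begin{Lem}\label{lem-dense}
Suppose that $(X,f)$ is nontrivial and has almost specification.

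\textup{(a)} The ergodic measures in $\D$ are dense in $\M$. If $f$ is not uniquely ergodic, so are those among them whose support is not $X$.

\textup{(b)} If some invariant measure has full support, then the ergodic measures of full support are residual, and the measures of full support in $\D$ are dense.
\end{Lem}

\begin{proof}
(a) Invariant measures that are not point masses are dense, as one sees by taking convex combinations with one of them. Let $\mu$ be such a measure and $\delta>0$. Take an $(m(\delta),\delta)$-cycle for $\mu$, of length $L$. Let $z$ follow its periodic repetition with accuracy $\delta$, and let $\Lambda$ be the orbit closure of $z$. Then $\rho(\E_L(f^{jL}z),\mu)\le3\delta$ for all $j$. For $M\ge2L/\delta$ it follows that $\rho(\E_M(x),\mu)\le4\delta$ on the orbit of $z$, hence on $\Lambda$. Every invariant measure $\nu$ on $\Lambda$ equals $\int\E_M(x)\,d\nu(x)$, so $\rho(\nu,\mu)\le4\delta$.

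The point masses form a compact set that omits $\mu$. Thus, for small $\delta$, the set $\Lambda$ has no fixed point. Also $\Lambda\neq X$ for small $\delta$ if $\M\ne\{\mu\}$. Any ergodic measure on $\Lambda$ is as required.

(b) The ergodic measures form a $G_\delta$ set, which is dense by (a). The measures of full support form a $G_\delta$ set, which is dense because it is nonempty and absorbs proper convex combinations. This gives the first claim.

Let $x$ be generic for an ergodic measure $\mu$ of full support. Take a semi-horseshoe over $\{0,1\}$, and let $2c>0$ be the distance between the sets $\{(\pi z)_0=0\}$ and $\{(\pi z)_0=1\}$. For each $j$, one of them is at distance at least $c$ from $f^{jN}x$. So there is $y\in Z$ with $d(f^{jN}x,f^{jN}y)\ge c$ for all $j$. By uniform continuity the pair $x,y$ is distal. Lemma \ref{lem-nec} gives a measure $\frac12(\mu+\nu)\in\D$, and it has full support. Its proper convex combinations with elements of $\D$ are dense by (a).
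\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fix}\textup{(2)}]
The set $\D$ is dense by Lemma \ref{lem-dense}. For each $n$, the self-joinings that vanish on the open set $\{d<1/n\}$ form a compact set. Hence $\D$ is a countable union of closed sets, and it is of first category if its complement is dense.

Let $p$ be a fixed point. Consider $\mu=(1-\theta)\nu+\theta\delta_p$, where $0<\theta<1$ and $\nu$ is ergodic with full support. These measures are dense. Let $\lambda$ be a self-joining of $\mu$. The set $\{p\}\times X$ is contained in its preimage under $f\times f$, so the restriction of $\lambda$ to it is invariant. This restriction is $\delta_p\times\kappa$, where $\kappa\le\mu$ is a nonzero invariant measure. Suppose that $p\notin\supp\kappa$. Then $\supp\kappa$ is a proper closed invariant set, so it is $\nu$-null. It is also $\delta_p$-null, which contradicts $0\neq\kappa\le\mu$. Therefore $(p,p)\in\supp\lambda$, and $\mu\notin\D$.

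The last assertion now follows from Lemmas \ref{lem-nec} and \ref{lem-dense}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-level}]
If $\mu\in\D$ and $\int\varphi\,d\mu=a$, apply Theorem \ref{thm-sat} to $G_\mu\subseteq R_\varphi(a)$. Conversely, a DC1 pair in $R_\varphi(a)$ yields such a measure by Lemma \ref{lem-nec}. If the system has almost specification and $\Int L_\varphi\ne\emptyset$, then $\D$ is convex and dense. So its image under $\mu\mapsto\int\varphi\,d\mu$ contains $\Int L_\varphi$.
\end{proof}

\section{Proof of Theorems \ref{thm-rec} and \ref{thm-comb}}

Tracing with increasing accuracy leaves longer and longer stretches of the orbit uncontrolled. For this reason the preceding method does not reach $AP$ or $Rec\setminus BR$. We work instead inside one semi-horseshoe. Separation lifts from the shift, but closeness need not, since the fibers of $\pi$ may be large. We obtain closeness by counting.

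\subsection{A Lemma on Colorings}
Downarowicz \cite{Do} produced DC2 from the fact that the remote future of a stationary process carries little information about the present. The next lemma is a finite statement in the same spirit, with no stationarity assumed. Coordinates are numbered from $0$.

\begin{Lem}\label{lem-color}
For integers $p\ge2$, $c\ge1$, $k\ge1$ there is $r=r(p,c,k)$ with the following property. Let $|\A|=p$, and let $P:\A^r\to\{1,\dots,c\}^r$ be any map. Then there are integers $h,a,i$ with
\[
0\le a-h\le i<a,\qquad a+kh\le r,
\]
and words $w^\alpha\in\A^r$, $\alpha\in\A$, such that $w^\alpha_i=\alpha$ and the restriction of $P(w^\alpha)$ to $[a,a+kh)$ does not depend on $\alpha$.
\end{Lem}

\begin{proof}
Put $q=k+1$ and $\gamma=\log\frac p{p-1}$. Take an integer $J>q\log(pc)/\gamma$ and let $r=q^J$. Suppose that the conclusion fails for $P$. Let $w$ be uniformly distributed in $\A^r$, and put $Y_i=(w_i,P(w)_i)$. Write $H(I)$ for the Shannon entropy of $(Y_i)_{i\in I}$.

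Consider intervals $I'=[a-h,a)$ and $I''=[a,a+kh)$ in $[0,r)$. By our assumption, once $P(w)|_{I''}$ is known, each $w_i$ with $i\in I'$ has at most $p-1$ possible values. So the mutual information of $w|_{I'}$ and $P(w)|_{I''}$ is at least $h\log p-h\log(p-1)=h\gamma$. These variables are functions of $Y|_{I'}$ and $Y|_{I''}$ respectively. Hence
\begin{equation}\label{drop}
H(I'\cup I'')\le H(I')+H(I'')-h\gamma .
\end{equation}
Cut $[0,r)$ into consecutive intervals of length $q^j$, and let $S_j$ be the sum of their entropies. Apply \eqref{drop} with $h=q^j$ to each of the $r/q^{j+1}$ intervals of length $q^{j+1}$, and bound $H(I'')$ by subadditivity. This gives $S_{j+1}\le S_j-r\gamma/q$. Since $S_0\le r\log(pc)$, we get $S_J<0$, which is impossible.
\end{proof}

\subsection{Lifting to an Extension of the Full Shift}
Let $g$ be a continuous self-map of a compact metric space $Z$, and let $\pi:(Z,g)\to(\mathsf A^\N,\sigma)$ be a factor map. In this subsection $d_n$ refers to $g$. Let $c(n,\varepsilon)$ be the least size of a partition of $Z$ into sets of $d_n$-diameter at most $\varepsilon$.

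We construct sets of words $\B_k\subseteq\mathsf A^{n_k}$. Let $n_0=1$, and let $\B_0=\{b_0\}$ consist of one letter. Given $\B_{k-1}$, proceed as follows.
\begin{enumerate}
\item[(S1)] The set of \emph{labels} is $\A_k=\B_{k-1}\times\{0,1,\dots,c(n_{k-1},2^{-k})\}$.
\item[(S2)] Choose distinct words $\tau_\alpha$, $\alpha\in\A_k$, of a common length. These are the \emph{$k$-tails}. The \emph{$k$-unit} with label $\alpha=(b,e)$ is the word $b\tau_\alpha$, and $b$ is its \emph{head}. Let $l_k$ be the length of the $k$-units.
\item[(S3)] Put $r_k=r(|\A_k|,c(l_k,2^{-k}),k)$ and $n_k=r_kl_k$. Let $\B_k$ be the set of all concatenations of $r_k$ $k$-units. Reading labels identifies $\B_k$ with $\A_k^{r_k}$.
\end{enumerate}
The tails are arbitrary for now. Later they will provide separation and fix the level of recurrence.

\begin{Prop}\label{prop-lift}
Let $Z'\subseteq Z$ be closed and invariant, and suppose that each word of each $\B_k$ is a prefix of a point of $\pi Z'$. Then there are a continuous injection $\xi\mapsto z_\xi$ of $\{0,1\}^{\N^+}$ into $Z'$, labels $\alpha_k(\xi)\in\A_k$, integers $M_k\ge1$, and integers $1=H_0<H_1<\cdots$ with $H_k\le n_k$, such that:
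\begin{enumerate}
\item[(a)] $\alpha_k(\xi)=\alpha_k(\eta)$ if and only if $\xi$ and $\eta$ have the same first $k$ digits.
\item[(b)] For $k\ge0$, the first $H_k$ letters of $\pi z_\xi$ form a suffix of a word of $\B_k$. For $k\ge1$, the letters in the positions $[H_{k-1},H_k)$ form the tail $\tau_{\alpha_k(\xi)}$ followed by some $k$-units.
\item[(c)] $d(g^tz_\xi,g^tz_\eta)\le3\cdot2^{-k}$ for all $\xi,\eta$, all $k\ge1$ and all $M_k\le t<(k+1)M_k$.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix a depth $D$. We first obtain (a)--(c) for $k\le D$.

\smallskip
\textbf{Step 1: from long words to short ones.}
For $k=D,D-1,\dots,0$ we define $s_k:\B_k\to Z'$ such that $\pi s_k(b)$ begins with $b$. The hypothesis provides $s_D$.

Suppose that $s_k$ is given, with $k\ge1$. Partition $Z$ into $c(l_k,2^{-k})$ cells of $d_{l_k}$-diameter at most $2^{-k}$. For $w\in\B_k=\A_k^{r_k}$, let $P(w)_i$ be the cell containing $g^{il_k}s_k(w)$. Lemma \ref{lem-color} gives integers $h_k,a_k,i_k$ and words $w^\alpha\in\B_k$, $\alpha\in\A_k$, such that unit number $i_k$ of $w^\alpha$ has label $\alpha$, and
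\begin{equation}\label{window}
d\big(g^ts_k(w^\alpha),g^ts_k(w^{\alpha'})\big)\le2^{-k}\quad\text{for }a_kl_k\le t<(a_k+kh_k)l_k
\end{equation}
and all $\alpha,\alpha'\in\A_k$. Put $\zeta_\alpha=g^{i_kl_k}s_k(w^\alpha)\in Z'$. Then $\pi\zeta_\alpha$ begins with the unit labeled $\alpha$.

Each $b\in\B_{k-1}$ is the first coordinate of more than $c(n_{k-1},2^{-k})$ labels. So two distinct such labels, say $\beta(b,0)$ and $\beta(b,1)$, satisfy
\begin{equation}\label{twins}
d_{n_{k-1}}\big(\zeta_{\beta(b,0)},\zeta_{\beta(b,1)}\big)\le2^{-k}.
\end{equation}
Define $s_{k-1}(b)=\zeta_{\beta(b,0)}$.

\smallskip
\textbf{Step 2: a binary tree of points.}
Put $o_k=\sum_{j=1}^ki_jl_j$ and $H_k=n_k-o_k$. By induction, using $o_{k-1}<n_{k-1}<l_k$, we have
\begin{equation}\label{offset}
i_kl_k\le o_k<(i_k+1)l_k\le n_k .
\end{equation}
Given $\xi$, start from $b_0$ and define
\[
\alpha_k=\beta(b_{k-1},\xi_k),\quad b_k=w^{\alpha_k}\quad(1\le k\le D),\qquad x_k(\xi)=g^{o_k}s_k(b_k)\quad(0\le k\le D).
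\]
The label $\alpha_k$ depends only on $\xi_1,\dots,\xi_k$. Conversely it determines $b_{k-1}$ and $\xi_k$, and for $k\geq2$ the word $b_{k-1}$ determines $\alpha_{k-1}$. This gives (a).

The sequence $\pi x_k(\xi)$ begins with the last $H_k$ letters of $b_k$. Unit number $i_k$ of $b_k$ is $b_{k-1}\tau_{\alpha_k}$, and $o_k=i_kl_k+o_{k-1}$. So these $H_k$ letters are the last $H_{k-1}$ letters of $b_{k-1}$, then $\tau_{\alpha_k}$, then some $k$-units. Thus $H_{k-1}<H_k$, and the points $x_D(\xi)$ satisfy (b) for $k\le D$.

Next, observe that
\[
x_{k-1}(\xi)=g^{o_{k-1}}\zeta_{\beta(b_{k-1},0)},\qquad x_k(\xi)=g^{o_{k-1}}\zeta_{\beta(b_{k-1},\xi_k)} .
\]
By \eqref{twins}, these points are within $2^{-k}$ in the metric $d_{H_{k-1}}$. Summing gives
\begin{equation}\label{cauchy}
d_{H_k}\big(x_k(\xi),x_D(\xi)\big)\le2^{-k}\qquad(k\le D).
\end{equation}
Put $M_k=a_kl_k-o_k$. From \eqref{offset} and $a_k-h_k\le i_k<a_k$ we get $1\le M_k\le h_kl_k$. If $M_k\le t<(k+1)M_k$, then $t+o_k$ lies in the range of \eqref{window}, and in particular $t<H_k$. Hence $d(g^tx_k(\xi),g^tx_k(\eta))\le2^{-k}$ for all $\xi,\eta$. With \eqref{cauchy}, this gives (c) for the points $x_D(\xi)$.

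\smallskip
\textbf{Step 3: infinite depth.}
All these choices depend on $D$, but the sets $\A_k$ and $\B_k$ do not. For each $k$ there are only finitely many possibilities for $H_k$, $M_k$ and the function $\alpha_k$. So there is a sequence of depths along which each of them is eventually constant. By \eqref{cauchy}, $d(x_D(\xi),x_D(\eta))\le2^{1-k}$ whenever $\xi,\eta$ have the same first $k$ digits. By the Arzel\`a--Ascoli theorem, the maps $x_D$ converge along a further subsequence to a continuous map $\xi\mapsto z_\xi\in Z'$. Conditions (b) and (c) are closed, so they hold in the limit. The map is injective by (a) and (b), because the tails are distinct.
\end{proof}

\subsection{Proof of Theorem \ref{thm-rec}}\label{sec-five}
After passing to a subsystem and to an iterate, we may assume that the semi-horseshoe has alphabet $\mathsf A=\{\pm1,\pm2\}$. Put $g=f^N|_Z$. We call the letters $\pm2$ \emph{markers}. For a word $w$, let $-w$ be obtained by changing all signs, and put $\pm\B_k=\B_k\cup(-\B_k)$. Take $b_0=2$. Fix $0<\theta<1$, and let $\theta_k=2^{-k}\theta$.

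\smallskip
\textbf{Step 1: the tails.}
Given $\B_{k-1}$, let $C_k$ be a concatenation of words of $\pm\B_{k-1}$ that uses each of them, and in which a proportion at least $1-\theta_k$ of the factors belong to $\B_{k-1}$. Both $C_k$ and $-C_k$ contain every word of $\B_{k-1}$. Define a word $F_k$ according to the level that is wanted, where powers denote repetition:
\[
\begin{array}{ll}
AP:&F_k=C_k,\\[2pt]
W\setminus AP:&F_k=C_k^{2^k}\,1^{n_{k-1}},\\[2pt]
QW\setminus W:&F_k=1^{e_0}C_1^{e_1}\cdots C_k^{e_k},\\[2pt]
BR\setminus QW:&F_k=1^{e}\,C_1^k\cdots C_k^k,\quad e=k\,|C_1^k\cdots C_k^k|,\\[2pt]
Rec\setminus BR:&F_k=C_k\,1^{|C_k|}.
\end{array}
\]
In the third line the exponents depend on $k$. They are chosen so that each of the $k+1$ displayed factors has length at least $k(n_{k-1}+\ell)$, where $\ell$ is the total length of the preceding factors.

Number the labels in $\A_k$ from $1$ to $p$. Choose positive integers $q_1,\dots,q_{p+1}$ with
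\begin{equation}\label{dominate}
n_{k-1}+(q_1+\dots+q_{j-1})|F_k|\le\theta_k\,q_j|F_k|\qquad(1\le j\le p+1).
\end{equation}
The tail with label number $s$ consists of $p+1$ consecutive \emph{stretches}. Its $j$th stretch is $F_k^{q_j}$ if $j\ne s$, and $(-F_k)^{q_j}$ if $j=s$. This completes the definition of the sets $\B_k$.

\smallskip
\textbf{Step 2: the scrambled set.}
Let $Y$ be the subshift of sequences all of whose finite subwords occur in words of $\bigcup_k\B_k$. Each word of $\B_k$ is a prefix of a word of $\B_{k+1}$, and therefore of a point of $Y$. By compactness and Zorn's lemma, there is a closed invariant set $Z'\subseteq Z$ that is minimal subject to $\pi Z'=Y$. Let $z_\xi\in Z'$ be given by Proposition \ref{prop-lift}.

By (c), any two of these points satisfy \eqref{close} for $g$. Let $t_0>0$ be the least distance between two of the four sets $\{z\in Z:(\pi z)_0=s\}$. Let $\xi\ne\eta$. For large $k$, the sequences $\pi z_\xi$ and $\pi z_\eta$ carry different $k$-tails, both starting at position $H_{k-1}\le n_{k-1}$. On some stretch these tails have opposite letters at every position. By \eqref{dominate}, this stretch fills at least a proportion $1-\theta_k$ of the prefix that ends with it. So \eqref{far} holds for $g$ with the constant $t_0$.

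By uniform continuity of $f,\dots,f^N$, closeness at time $jN$ gives closeness at the next $N$ times, and separation at time $jN$ gives separation at the preceding $N$ times. Hence the Cantor set $\{z_\xi\}$ is also DC1-scrambled for $f$, with a uniform constant.

\smallskip
\textbf{Step 3: the level of recurrence.}
Let $y=\pi z_\xi$. By (b),
\[
y=2\,y^{(1)}y^{(2)}\cdots,
\]
where $y^{(k)}$ is a $k$-tail followed by $k$-units and starts at a position at most $n_{k-1}$. Thus $y$ contains every $C_k$, and its orbit is dense in $Y$. By Lemma \ref{lem-class}, it suffices to show that $y$ lies in the required level for $\sigma$.

Let $v$ be a prefix of $y$. By (b), it occurs in a word of $\B_{j-1}$ for some $j$. So it occurs in $C_j$, in $-C_j$, and in every word of $\pm\B_j$. In particular it occurs in each $y^{(k)}$ with $k>j$, and $y\in Rec$ in all cases. Since $y$ begins with a marker, we can exclude it from a class by showing that markers are rare. Note also that each finite subword of $y$ occurs in a word of $\B_k$ for all large $k$.

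\smallskip
\textbf{Case $AP$.} For $k\ge j$, the words of $\B_k$ are concatenations of words of $\pm\B_j$. So every subword of $y$ of length $2n_j$ contains $v$, and $y\in AP$.

\smallskip
\textbf{Case $W\setminus AP$.} There are arbitrarily long subwords of $y$ without markers, so $y\notin AP$. For $k>j$, the word $F_k$, the $k$-tails and the $k$-units have lengths divisible by $n_j$. Cut a word of such a length into pieces of length $n_j$. Call it \emph{$\kappa$-good} if, for each $i$, at least $\kappa i$ of its first $i$ pieces belong to $\pm\B_j$. This property is preserved by concatenation and by change of sign, and the words of $\B_j$ are $1$-good.

If the words of $\B_{k-1}$ are $\kappa$-good, then $F_k$ is $\kappa(1-2^{-k})$-good. So are the $k$-tails, the $k$-units and the words of $\B_k$. Hence $y^{(j+1)}y^{(j+2)}\cdots$ is $\kappa_0$-good for $\kappa_0=\prod_{k\ge1}(1-2^{-k})>0$. The occurrences of $v$ have lower density at least $\kappa_0/n_j$, and $y\in W$.

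\smallskip
\textbf{Case $QW\setminus W$.} The word $y^{(k)}$ begins with $\pm F_k$. In the prefix of $y$ that ends with the first factor of this $\pm F_k$, the proportion of markers is at most $1/k$. So $y\notin W$. For $k\ge j$, the factor $\pm C_j^{e_j}$ fills at least half of the prefix that ends with it. So the occurrences of $v$ have upper density at least $1/(2|C_j|)$, and $y\in QW$.

\smallskip
\textbf{Case $BR\setminus QW$.} The sequence $y$ contains $C_j^k$ for all $k\ge j$, so $y\in BR$. In any prefix of $F_k$, hence in any prefix of a $k$-tail, the proportion of markers is at most $1/k$. The head of each $k$-unit in $y^{(k)}$ is preceded by a whole $k$-tail, whose length is at least $n_{k-1}/\theta_k$. So in any prefix of $y^{(k)}$ the proportion of markers is at most $1/k+\theta_k$. The markers therefore have density zero in $y$, and $y\notin QW$.

\smallskip
\textbf{Case $Rec\setminus BR$.} Let $\delta_k$ be the largest proportion of markers in a word of $\B_k$. In a $k$-tail the proportion is at most $\delta_{k-1}/2$, and the tail fills at least half of its unit. So $\delta_k\le\frac34\delta_{k-1}$. For $k\ge i$, each word of $\B_k$ is a concatenation of words of length $n_i$, each of which belongs to $\pm\B_i$ or has no marker. Hence the markers in $y$ have upper Banach density at most $\delta_i$ for every $i$. This density is zero, and $y\notin BR$. \qed

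\subsection{Proof of Theorem \ref{thm-comb}}

\textbf{Proof of Item (1).}
Apply the construction of Section \ref{sec-five} to the semi-horseshoe of Lemma \ref{lem-horse}(b). With $u<v$ as in that lemma, choose $\theta$ so that $8\theta\|\varphi\|<v-u$. Put $\gamma_k=2(\theta_1+\dots+\theta_k)\le2\theta$ and $\gamma_0=0$.

By induction on $k$, the proportion of negative letters is at most $\gamma_{k-1}+\theta_k$ in $C_k$ and in $F_k$, and at most $\gamma_k$ in each word of $\B_k$. Indeed, the bound for $C_k$ follows from its definition. The word $F_k$ is made of $C_1,\dots,C_k$ and the letter $1$. Each $k$-unit ends with a power of $F_k$ that fills at least a proportion $1-\theta_k$ of it.

The first tail in $y^{(k)}$ has a stretch that is a power of $F_k$ and a stretch that is a power of $-F_k$. By \eqref{dominate}, $y=\pi z_\xi$ has arbitrarily long prefixes in which the proportion of negative letters is at most $2\theta$, and others in which the proportion of positive letters is at most $2\theta$. Therefore
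\[
\liminf_nA_n\varphi(z_\xi)\le u+4\theta\|\varphi\|<v-4\theta\|\varphi\|\le\limsup_nA_n\varphi(z_\xi),
\]
so $z_\xi\in I_\varphi$. \qed

\medskip
\textbf{Proof of Item (2).}
Let $\D_1$ consist of the measures in $\D$ with full support, and let $\D_0=\D\setminus\D_1$. Both sets are dense by Lemma \ref{lem-dense}. Transitive points exist by Theorem \ref{thm-sat}, and they lie in no proper closed invariant set. So $X$ is not a union of two such sets, and $\D_0$, like $\D_1$, is convex. For each $b\in\Int L_\varphi$ we can thus choose $\mu_b\in\D_1$ and $\nu_b\in\D_0$ with $\int\varphi\,d\mu_b=\int\varphi\,d\nu_b=b$. Consider the line segments
\[
K_1=[\mu_a,\mu_b],\qquad K_2=[\mu_a,\nu_b],\qquad K_3=[\nu_a,\nu_b].
\]
By Theorem \ref{thm-sat}, each $G_{K_i}\cap Trans$ contains an uncountable DC1-scrambled set. This set lies in $R_\varphi(a)$ if $b=a$, and in $I_\varphi$ if $b\ne a$.

Let $x\in Trans$, and let $U\ni x$ be open. Since $X$ is not minimal, $x\notin AP$. For each $n$, the open set $\{z:\E_n(z)(U)\ge\mu_a(U)\}$ is nonempty, so the orbit of $x$ enters it. Hence $x\in BR$. Moreover some closed ball $B$ about $x$ is null for $\nu_a$ and $\nu_b$.

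If $x\in G_{K_1}$, its visits to $U$ have lower density at least $\min\{\mu_a(U),\mu_b(U)\}>0$, so $x\in W\setminus AP$. If $x\in G_{K_2}$, its visits to $U$ have upper density at least $\mu_a(U)$ and its visits to $B$ have lower density zero, so $x\in QW\setminus W$. If $x\in G_{K_3}$, its visits to $B$ have density zero, so $x\in BR\setminus QW$. \qed

\section{Applications}

\subsection{Examples with Specification}
Theorems \ref{thm-level}--\ref{thm-fix} apply to mixing sofic shifts, mixing interval maps and mixing locally maximal hyperbolic sets. Two examples illustrate the criteria.

Both cases of Theorem \ref{thm-level} occur at endpoints. On $\{0,1\}^\N$, let $\varphi$ be the distance to a closed invariant set $\Lambda$, and let $a=0$. If $\Lambda=\{0^\infty\}$, then $R_\varphi(0)$ has no DC1 pair. If $\Lambda=\{0^\infty,1^\infty\}$, then it contains an uncountable DC1-scrambled set, since $\frac12(\delta_{0^\infty}+\delta_{1^\infty})\in\D$.

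Condition (2) of Theorem \ref{thm-sat} cannot be replaced by $K\cap\D\neq\emptyset$. For the shift on $[0,1]^\N$, let $K$ be the arc of point masses at the fixed points. It misses $\D$, so the theorem of Chen and Tian does not apply. However, the product of two distinct elements of $K$ is separated, so $G_K$ contains an uncountable DC1-scrambled set.

\subsection{Examples Without Specification}
Every $\beta$-shift has almost specification \cite{PS2}, an invariant measure with full support, and a fixed point. So all our theorems apply to it, with case (2) of Theorem \ref{thm-fix}. Surjective systems with weak specification have asymptotic average shadowing \cite{KLO}, so the criteria in Theorems \ref{thm-level} and \ref{thm-sat} hold for them too.

For zero-dimensional systems with shadowing and positive entropy, Kawaguchi \cite{K2} proved a version of DC1 for $n$-tuples. This also holds in every dimension.

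\begin{Thm}
Suppose that $(X,f)$ has a semi-horseshoe; for instance, let it have shadowing and positive entropy. Then there are a Cantor set $S$ and numbers $\delta_n>0$, $n\ge2$, such that for all distinct $x_1,\dots,x_n\in S$ and all $\varepsilon>0$, both sets
\[
\{t:\max_{i<j}d(f^tx_i,f^tx_j)<\varepsilon\},\qquad\{t:\min_{i<j}d(f^tx_i,f^tx_j)>\delta_n\}
\]
have upper density one.
\end{Thm}

\begin{proof}
As before, it suffices to treat $g=f^N|_Z$, and we may take $\mathsf A=\{0,1\}$. Let the $k$-tails have one stretch for each pair $(n,\chi)$ with $2\le n\le k+1$ and $\chi:\A_k\to\mathbb Z/n\mathbb Z$. On this stretch, $\tau_\alpha$ has the letter $1$ exactly at the positions congruent to $\chi(\alpha)$ modulo $n$. Give the stretch length $(k+1)(n_{k-1}+\ell)$, where $\ell$ is the total length of the earlier stretches. The tails are distinct. Apply Proposition \ref{prop-lift} with $Z'=Z$, and let $S=\{z_\xi\}$.

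The first set has upper density one by (c). By (a), any $n$ distinct points of $S$ have distinct labels in $\A_k$ for all large $k$. Choose $\chi$ injective on these labels. At each time in the stretch $(n,\chi)$, apart from the last $n$, the $n$ orbits lie over different cylinders of length $n$. Let $\delta_n$ be half the least distance between the preimages of two such cylinders. The stretch fills all but a proportion $1/(k+1)$ of the prefix that ends with it, so the second set has upper density one.
\end{proof}

\section{Comments and Questions}

\subsection{DC2 in saturated sets}
A DC2 pair is defined by \eqref{close} and by \eqref{far} with ``$<1$'' in place of ``$=0$''. Under asymptotic average shadowing, $G_K$ contains an uncountable DC2-scrambled set unless $K$ consists of a single point mass. Indeed, if $K$ is not of this form, choose $\mu,\nu\in K$ such that $\lambda=\mu\times\nu$ is not carried by the diagonal, and run Steps 1 and 2 of the proof of Theorem \ref{thm-sat}. Condition \eqref{close} holds as before. The empirical measures of $(z_\xi,z_\eta)$ accumulate at $\mu\times\nu$ or $\nu\times\mu$, and $\lambda\{d\le t\}<1$ for small $t$. If instead $K=\{\delta_p\}$, the empirical measures of every pair in $G_K$ tend to $\delta_{(p,p)}$, so there is no DC2 pair.

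\subsection{The two extreme levels}
The semi-horseshoe in Theorem \ref{thm-rec} cannot be replaced by positive entropy, by Piku{\l}a's example \cite{Pi}. Two finer questions are not settled here.

First, does specification alone give uncountable DC1-scrambled sets in $AP\cap R_\varphi(a)$ and in $(Rec\setminus BR)\cap R_\varphi(a)$, for every $a\in\Int L_\varphi$? A fixed semi-horseshoe controls ergodic averages only up to a fixed error. That suffices for $I_\varphi$, but not for an exact limit.

Second, points of $Rec\setminus BR$ can be classified further by their statistical $\omega$-limit sets, as in Cases (1$'$)--(6$'$) of \cite{CT}. For full shifts all six cases are DC1 \cite{JT}. Our lifting argument does not determine which case occurs.

\end{document}
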